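# Chain or triangle: laws for the splitting of a triply quantized vortex in an elliptical trap

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine analytically how a triply quantized vortex (TQV) splits under the three-dimensional Gross–Pitaevskii equation in a trap of ellipticity $\eta$. At every interaction strength, a smooth noise-free ring splits at once into a straight chain. The chain lies at $45^\circ$ to the trap axes and has spacing $(\eta t^3)^{1/2}$, and a triangle is forbidden at all times. With quantum noise on $N$ atoms, the probability of a triangle at a fixed time tends to $\exp(-cN\eta^3)$. For a stationary vortex whose leading Bogoliubov modes $l=2,3$ grow at rates $\gamma_2,\gamma_3$, we follow the vortices until they are resolved. A threefold seed of size $\epsilon$ gives a chain if $\epsilon\ll\eta^{\gamma_3/\gamma_2}$ and an equilateral triangle if $\epsilon\gg\eta^{\gamma_3/\gamma_2}$. We obtain the splitting time with its additive constant and show that the chain direction turns with $\ln\eta$, so it is not locked to the long axis. We verify the spectral hypothesis at weak coupling, where $\gamma_3/\gamma_2\to\sqrt{71/80}$.

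## I. Introduction

A multiply quantized vortex in a trapped Bose–Einstein condensate can decay through Bogoliubov modes of complex frequency [1,2]. Simulations and experiments show that the resulting pattern reflects the azimuthal number $l$ of the growing mode [3–5]. Trap anisotropy is a natural seed for this decay [6]. For charge two, a three-mode model supported by numerics gives a splitting time that is logarithmic in the seed [7].

Jia *et al.* [8] recently asked when a TQV yields a triangle and when it yields a chain. Their simulations of a ring released into an elliptical trap showed three things: a chain along the long axis, a splitting time that decreases with $\eta$, and a triangle followed by a chain near isotropy. They explained these findings by trial energies and by the spectrum of the isotropic trap. They gave no criterion for the pattern and no formula for the time.

In this work we derive such a criterion and such a formula from the full nonlinear equation, with error estimates. Theorems 1 and 2 hold at every repulsive coupling and for arbitrary smooth ring profiles. Theorem 3 reaches the logarithmically long splitting time under a hypothesis on the spectrum, and Theorem 4 verifies that hypothesis at weak coupling. The results also correct Ref. [8] on one point: its noise-free triangle cannot occur in an exact solution.

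Several ingredients are borrowed. Dennis [9] found rows of vortices at Hermite zeros, with square-root scaling, in linear astigmatic beams. Commeford *et al.* [10] followed daughter vortices after a symmetry-breaking impulse. The weak-coupling stability matrices are those of the lowest Landau level [11], and the long-time estimate adapts Grenier's method [12]. To our knowledge, the nonlinear $t^{3/2}$ law, the $N\eta^3$ law, the chain–triangle threshold and the orientation law are new.

Section II sets up the model. Section III treats the birth of the chain, the effect of noise, the splitting time and the competition between modes. Section IV concludes, and two appendices contain the longer proofs.

## II. Model and methods

### A. Initial state and equation of motion

We set $\hbar=m=\omega_x=1$ and write $w=x+iy=re^{i\phi}$. The Gross–Pitaevskii (GP) equation is

$$i\partial_t\Psi=(H_0+\eta W+g|\Psi|^2)\Psi, \tag{1}$$

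$$H_0=-\tfrac12\nabla^2+\tfrac12(r^2+\lambda^2z^2),\qquad W=-\tfrac12y^2=\tfrac18(w^2+\bar w^2)-\tfrac14r^2 .$$

Here $g\ge0$, $\lambda>0$ and $0\le\eta<1$, so $y$ is the long axis. The initial state is

$$\Psi(0)=w^SF(r^2,z)+\xi . \tag{2}$$

The first term is a smooth, rapidly decaying state of unit norm and charge $S$, which need not be stationary. We locate vortices in a fixed plane $z=z_0$ with $F(0,z_0)\neq0$. Except in Theorem 1, $S=3$.

The seed $\xi$ lies in the span of the oscillator states below a fixed cutoff. This span includes the lowest states with angular momenta $0,\dots,6$. We write $\epsilon=\|\xi\|$. In the truncated Wigner approximation (TWA) [13], the coefficients of $\xi$ are independent circular complex Gaussians of variance $1/(2N)$. The limit $N\to\infty$ is taken at fixed $g$.

### B. Symmetry

The rotation $(\mathcal R_\theta u)(w,z)=e^{-3i\theta}u(e^{i\theta}w,z)$ leaves an unperturbed TQV invariant. Define

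$$\Pi_n=1-\frac1n\sum_{j=0}^{n-1}\mathcal R_{2\pi j/n}.$$

The projection $\Pi_n$ keeps the harmonics $e^{i(3\pm l)\phi}$ for which $n$ does not divide $l$.

**Proposition 1.** *If $\xi=0$, then $\Psi(-w,z,t)=-\Psi(w,z,t)$ for all $t$, $g$ and $\eta$. Whenever a plane contains exactly three vortices, they form an evenly spaced straight chain. If also $\eta=0$, the state keeps the form $\psi(r,z,t)e^{3i\phi}$.*

*Proof.* Equation (1) commutes with $\mathcal R_\pi$, and with every $\mathcal R_\theta$ when $\eta=0$. Uniqueness of solutions preserves these symmetries. An odd function vanishes at $w=0$, and its other zeros come in pairs $\pm w$. ∎

This is a simple case of a discrete-symmetry selection rule [14]. It needs only uniqueness, so it also applies to the less regular profile used in Ref. [8]. The noise-free triangle reported there therefore requires a parity-breaking seed, presumably numerical. Likewise, the absence of splitting at $\eta=0$ follows from symmetry and does not indicate stability.

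### C. Analytical methods

Let $X_k$ have the norm $\|u\|_k=\|H_0^{k/2}u\|$. We use the following standard facts.

- $X_k$ is an algebra for $k\geq 2$, $X_5$ embeds in $C^2$, and $W$ maps $X_{k+2}$ to $X_k$.
- The group $e^{-it(H_0+\eta W)}$ is bounded on $X_k$, uniformly in $t$ and in $\eta\le\frac12$.
- Equation (1) has global smooth solutions, whose $X_k$ norms on bounded time intervals are controlled by the initial norms [15].

Suppose that $\Psi^{\rm a}$ solves Eq. (1) up to a residual $E$, and that $\Psi$ and $\Psi^{\rm a}$ are bounded by $M$ in $X_k$. Gronwall's inequality gives

$$\|\Psi-\Psi^{\rm a}\|_k(t)\le Ce^{\Gamma t}\|\Psi-\Psi^{\rm a}\|_k(0)+C\!\int_0^te^{\Gamma(t-s)}\|E(s)\|_k\,ds, \tag{3}$$

where $\Gamma$ depends only on $k$, $M$, $g$ and $\lambda$.

Vortices are located by the following consequence of the implicit function theorem.

**Lemma 1.** *Let a monic polynomial in $\zeta$ have separated roots inside a disc. A function within a sufficiently small $C^1$ distance $e$ of it has exactly one zero within $O(e)$ of each root, and no other zero in the disc. Each zero is nondegenerate and has winding $+1$.*

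For three vortices $w_j$ measured from their centroid, write $\prod_j(w-w_j)=w^3+pw+q$ and define

$$\Lambda=\frac{27q^2}{4p^3}.$$

This number is invariant under rotations and dilations. It is $0$ for an evenly spaced chain and $\infty$ for an equilateral triangle. Two vortices coincide at $\Lambda=-1$.

## III. Results and discussion

### A. Birth of the chain

**Theorem 1.** *Let $S\ge2$, $g\ge0$, $0<\eta<1$ and $\xi=0$. There is $r_0>0$ such that, for all small $t>0$, the disc $|w|<r_0$ contains exactly $S$ vortices. Each has charge $+1$, and they lie at*

$$w_j(t)=e^{-i\pi/4}\sqrt{\eta t^3/3}\,\big[h_j+O(t)\big], \tag{4}$$

*where $h_j$ are the zeros of the Hermite polynomial $\mathrm{He}_S(x)=e^{-\partial_x^2/2}x^S$.*

For a TQV the positions are $0$ and $\pm e^{-i\pi/4}(\eta t^3)^{1/2}$ to leading order. Neither the interaction nor the ring profile enters.

*Proof.* Expand $\Psi$ in a Taylor series in the monomials $t^nw^j\bar w^k$, with coefficients depending on $z$. Assign to each monomial two weights,

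$$\nu_+=2n+3j-k,\qquad \nu_-=2n+3k-j .$$

Complex conjugation exchanges them. We claim that every monomial present has $\nu_+\ge3S$ and $\nu_-\ge-S$.

This holds for the initial monomials $w^S|w|^{2j}$. Equation (1) generates each order in $t$ from the earlier ones. Including the time integration, its linear terms shift the weights as follows.

| Term | $\partial_w\partial_{\bar w}$ | $\bar w^2$ | $w^2$ | $r^2$ | axial terms |
|---|---|---|---|---|---|
| Shift of $(\nu_+,\nu_-)$ | $(0,0)$ | $(0,8)$ | $(8,0)$ | $(4,4)$ | $(2,2)$ |

The cubic term produces only monomials with $\nu_+\ge5S+2$ and $\nu_-\ge S+2$. The claim follows by induction on $n$.

The same count shows that the part with $\nu_+=3S$ is $F(0,z)G$, where

$$i\partial_tG=-2\partial_w\partial_{\bar w}G+\tfrac{\eta}{8}\bar w^2G,\qquad G(0)=w^S .$$

Direct substitution verifies the solution

$$G=\partial_\beta^S\exp\Big[\beta w-\frac{i\eta}{8}\int_0^t(\bar w+2i\beta s)^2ds\Big]\Big|_{\beta=0}.$$

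The terms of $G$ free of $\bar w$ sum to $\exp(i\eta t^3\partial_w^2/6)\,w^S$.

Now Taylor expand $\Psi$ in $w,\bar w$ to degree $S$, with remainder $O(|w|^{S+1})$. The coefficient of $w^j\bar w^k$ is $O(t^{(3S-3j+k)/2})$. By parity it vanishes unless $j+k\equiv S$ modulo 2. For $w=t^{3/2}\zeta$, the corresponding term is $O(t^{3S/2+2k})$. Hence, in $C^1$ on bounded sets of $\zeta$,

$$\frac{\Psi}{t^{3S/2}F(0,z_0)}=e^{i\eta\partial_\zeta^2/6}\zeta^S+O(t)=\varsigma^S\,\mathrm{He}_S(\zeta/\varsigma)+O(t),\qquad \varsigma^2=-\frac{i\eta}{3}.$$

The Hermite zeros are simple, so Lemma 1 gives Eq. (4). For $Rt^{3/2}\le|w|\le r_0$, the same bounds give

$$\Psi=F(0,z_0)w^S[1+O(R^{-1}+t+r_0)].$$

For large $R$ and small $r_0$ there are therefore no other zeros. ∎

### B. Quantum noise and the probability of a triangle

Let $\Psi^0=a(t)w^3+O(|w|^5)$ be the solution for $\eta=0$ and $\xi=0$. It may breathe with any amplitude. Linearize Eq. (1) about $\Psi^0$. The response to $\eta$ contains only the harmonics $1,3,5$, so near the axis it equals $\eta\,a(t)p_1(t)w+O(\eta|w|^2)$. Write the response to $\xi$ at $w=0$ as $a(t)q_1(t)$, and set $\sigma^2=N\langle|q_1|^2\rangle$.

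**Theorem 2.** *Fix $g\geq0$ and a time $t$ at which $a$, $p_1$ and $\sigma$ are nonzero. All sufficiently small $t>0$ qualify. Let $\eta\to0$ and $N\to\infty$ in the TWA. With probability tending to one, a fixed disc about the axis contains exactly three unit vortices, and for each $L>0$,*

$$\mathrm{Prob}(|\Lambda|>L)=\exp\Big(-\frac{4L|p_1|^3}{27\sigma^2}\,N\eta^3\Big)+o(1). \tag{5}$$

*Proof.* The sum of $\Psi^0$ and the two linear responses has residual $O((\eta+\epsilon)^2)$ in $X_5$. Equation (3) then gives

$$\Psi/a=w^3+\eta p_1w+q_1+O\big(\epsilon|w|+(\eta+\epsilon)|w|^2+(\eta+\epsilon)^2+|w|^5\big),$$

with the corresponding bound on the gradient.

Put $\rho=\max(\eta^{1/2},N^{-1/6})$ and $w=\rho\zeta$. Since $\epsilon=O(\rho^3)$ in probability, the error divided by $\rho^3$ is $O(\rho)$ on bounded sets of $\zeta$. For $R\rho\le|w|\le r_0$, with $R$ large and $r_0$ small, the term $w^3$ dominates.

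The variable $q_1$ is Gaussian. It is circular because $\mathcal R_\theta$ preserves the law of $\xi$ and multiplies $q_1$ by $e^{-3i\theta}$. Thus $\mathrm{Prob}(|q_1|^2>x)=e^{-Nx/\sigma^2}$.

Along any subsequence on which $N\eta^3$ converges in $[0,\infty]$, the rescaled cubic converges in law to a cubic whose roots are almost surely distinct. Lemma 1 now gives Eq. (5).

Finally, $a$ and $\sigma$ are nonzero at $t=0$, and the expansion in Theorem 1 gives $p_1=it^3+O(t^4)$. ∎

The early pattern is therefore an equilateral triangle for $N\eta^3\ll1$ and a chain for $N\eta^3\gg1$. This crossover requires no dynamical instability.

### C. Splitting time and splitting direction

We now start from $\Phi+\xi$. Here $\Phi=f(r,z)e^{3i\phi}$ is a stationary state of the isotropic trap, with real $f$ and chemical potential $\mu$. We assume $\Phi=aw^3+O(|w|^5)$ with $a\ne0$.

A perturbation $Ue^{i(3+l)\phi-i\omega t}+\bar Ve^{i(3-l)\phi+i\bar\omega t}$ solves the linearized equation when $(U,V)$ is an eigenvector, with eigenvalue $\omega$, of

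$$\mathcal B_l=\begin{pmatrix}L_{3+l}&gf^2\\-gf^2&-L_{3-l}\end{pmatrix},\qquad L_m=H_0|_m-\mu+2gf^2 .$$

Here $H_0|_m$ is $H_0$ restricted to angular momentum $m$.

**Hypothesis (H).** For some $\gamma'>0$, the only eigenvalues with $\mathrm{Im}\,\omega\ge\gamma'$ among all $l\ge0$ are one simple eigenvalue $\omega_l=\Omega_l+i\gamma_l$ for each of $l=2,3$. Both satisfy $\gamma_l>\gamma'$.

Let $(U_l,V_l)$ be these two modes, and write $V_l\simeq v_lr^{3-l}$ near the axis. The left eigenvector, in the bilinear pairing, is $(U_l,-V_l)$. For $\xi=\sum_m\xi_me^{im\phi}$, define

$$c_l=\frac{\int(U_l\xi_{3+l}-V_l\bar\xi_{3-l})}{\int(U_l^2-V_l^2)},\qquad J=\frac{\int r^2f\,(U_2+V_2)}{8\int(U_2^2-V_2^2)} .$$

The denominators are nonzero because the eigenvalues are simple.

The anisotropy acts in the sector $l=2$ as a source $\frac\eta8r^2f\,(1,-1)$. The amplitude of the $l=2$ mode thus obeys $i\dot c=\omega_2c+\eta J$, and its growing part is $(c_2+\eta J/\omega_2)e^{-i\omega_2t}$. Near the axis, the two growing modes contribute $a(\hat pw+\hat q)$, where

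$$\hat p=Pe^{(\gamma_2+i\Omega_2)t},\qquad \hat q=Qe^{(\gamma_3+i\Omega_3)t},$$

$$\bar P=\frac{v_2}{a}\Big(c_2+\frac{\eta J}{\omega_2}\Big),\qquad \bar Q=\frac{v_3}{a}\,c_3 . \tag{6}$$

We write $P=\eta P_0$ when $\xi=0$. To measure the size of the perturbation, set

$$\alpha=\eta+\|\Pi_3\xi\|,\qquad A=\alpha e^{\gamma_2t},\qquad B=\epsilon e^{\gamma_3t},$$

$$\delta=A+B,\qquad \rho=\max(A^{1/2},B^{1/3}),\qquad \nu=\min(\gamma_2,\gamma_3)-\gamma' .$$

**Proposition 2.** *Assume (H). There are constants $\delta_0,r_0,R,C$ such that the following hold whenever $0<\delta(t)\le\delta_0$. First, $\|\Psi\|_7\le C$, $\|\Pi_3\Psi\|_5\le CA$ and $\|\Pi_2\Psi\|_5\le CB$. Second, every zero in $|w|\le r_0$ lies in $|w|\le R\rho$. Third, in $C^1(|\zeta|\le R)$,*

$$\frac{e^{i\mu t}\Psi(\rho\zeta,z_0,t)}{a\rho^3}=\zeta^3+\frac{\hat p}{\rho^2}\,\zeta+\frac{\hat q}{\rho^3}+O(\rho+e^{-\nu t}). \tag{7}$$

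The proof is in Appendix A. For a resolution $d<r_0$, we define the splitting time $t_s$ as the first time at which a vortex reaches the circle $|w|=d$.

**Theorem 3.** *Assume (H). Fix $\kappa>0$ and a sufficiently small $d$, and let $\eta+\epsilon\to0$.*

*(a) Suppose $|P|\ge\kappa\alpha$ and $\epsilon/\alpha^{\gamma_3/\gamma_2}\to0$. At $t_s$ the disc $|w|<r_0$ contains exactly three unit vortices, and $\Lambda\to0$. The splitting time and the angle of the chain, modulo $\pi$, are*

$$t_s=\frac1{\gamma_2}\ln\frac{d^2}{|P|}+O(d)+o(1),\qquad \theta_s=\tfrac12\arg(-P)+\tfrac12\Omega_2t_s+O(d)+o(1). \tag{8}$$

*(b) Suppose $|Q|\ge\kappa\epsilon$ and $\epsilon/\alpha^{\gamma_3/\gamma_2}\to\infty$. At $t_s$ the disc contains exactly three unit vortices, $\Lambda\to\infty$, and*

$$t_s=\frac1{\gamma_3}\ln\frac{d^3}{|Q|}+O(d)+o(1). \tag{9}$$

*(c) The symmetry persists into the nonlinear stage. For every fixed $T$, uniformly on $[0,t_s+T]$, we have $\|\Pi_2\Psi\|_5\to0$ in case (a) and $\|\Pi_3\Psi\|_5\to0$ in case (b).*

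*Proof.* (a) Let $t_d=\gamma_2^{-1}\ln(d^2/|P|)$, which tends to infinity. For $t\le t_d+1$ we have $A\le Cd^2/\kappa$ and

$$B\le\epsilon\,(Cd^2/\kappa\alpha)^{\gamma_3/\gamma_2}\to0 .$$

Proposition 2 therefore applies. Choose a constant $T_0$, independent of $d$, so that $R\rho<d$ for $t\le t_d-T_0$. No vortex reaches the circle before that time.

On $[t_d-T_0,t_d+1]$, both $\rho$ and $|\hat p|^{1/2}$ are comparable to $d$, and $\hat q/\rho^3\to0$. By Eq. (7) and Lemma 1 there are exactly three zeros. One lies within $d\,[O(d)+o(1)]$ of the axis, and the others are

$$\pm(-\hat p)^{1/2}[1+O(d)+o(1)].$$

This proves Eq. (8). At fixed $d$ the zeros are uniformly nondegenerate. Moreover, $\Psi$ is within $CB\to0$ of the odd function $(1-\Pi_2)\Psi$ in $C^1$. Hence $\Lambda\to0$.

(b) Use $t_d=\gamma_3^{-1}\ln(d^3/|Q|)$. Now $A\to0$ for $t\le t_d+1$, and near $t_d$ the zeros are the cube roots of $-\hat q$ up to a relative error $O(d)+o(1)$. This gives Eq. (9). The threefold symmetric function $(1-\Pi_3)\Psi$ is within $CA\to0$ of $\Psi$, so $\Lambda\to\infty$.

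(c) Up to $t_s$ this is Proposition 2. On $[t_s,t_s+T]$ the solution stays bounded in $X_7$. The function $\mathcal R_\pi\Psi$ solves Eq. (1) exactly, and $\mathcal R_{2\pi/3}\Psi$ solves it with residual $O(\eta)$ in $X_5$. Compare each with $\Psi$ using Eq. (3), starting at $t_s$. ∎

If only one of the two modes is present, the proof is unchanged. One sets the missing amplitude to zero and replaces its rate by any number above $\gamma'$.

Without noise, and for $P_0\ne0$, Eq. (8) becomes

$$\theta_s=\tfrac12\arg(-P_0)+\frac{\Omega_2}{2\gamma_2}\ln\frac{d^2}{\eta|P_0|}+O(d)+o(1). \tag{10}$$

If $\Omega_2\ne0$, every direction is attained to within $O(d)$ along some sequence $\eta\to0$. This includes the short axis. A static energy comparison therefore cannot fix the splitting direction in this regime.

### D. Unstable modes and mode competition

In the TWA, Eq. (6) gives

$$P=\eta P_0+N^{-1/2}\sigma_2Z_2,\qquad Q=N^{-1/2}\sigma_3Z_3 ,$$

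where $\sigma_2,\sigma_3$ are constants and $Z_2,Z_3$ are independent circular Gaussians with $\langle|Z_l|^2\rangle=1$. Suppose that $P_0$, $\sigma_2$ and $\sigma_3$ are nonzero. The two conditions involving $\kappa$ then hold with probability tending to one as $\kappa\to0$, uniformly in $\eta$ and $N$. The following theorem verifies all these assumptions at weak coupling.

**Theorem 4.** *Fix $\lambda>0$. Let $\Phi$ be the vortex that bifurcates from the lowest oscillator state with angular momentum 3, and put $\tilde g=g\sqrt\lambda/(2\pi)^{3/2}$. For all sufficiently small $g>0$, (H) holds with*

$$\omega_2=2+\frac{-1+i\sqrt5}{32}\,\tilde g+O(g^2),\qquad \omega_3=3+\frac{5+i\sqrt{71}}{128}\,\tilde g+O(g^2).$$

*As $g\to0$,*

$$P_0\to-\frac3{16}(1+i\sqrt5),\qquad \sigma_2^2\to9,\qquad \sigma_3^2\to\frac{120}{71}.$$

The proof is in Appendix B. The ratio $\gamma_3/\gamma_2\to\sqrt{71/80}\approx0.942$ is consistent with the nearly equal rates found numerically in Ref. [8]. We draw five consequences, under the assumptions above.

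*Selecting the pattern.* A threefold seed, such as a small admixture of the oscillator ground state, has $\Pi_3\xi=0$ and $\alpha=\eta$. Provided $Q\neq0$, the threshold between chain and triangle is $\epsilon\sim\eta^{\gamma_3/\gamma_2}$. Both outcomes occur at weak coupling.

*Quantum noise.* In the TWA, $\alpha\sim\eta+N^{-1/2}$ and $\epsilon\sim N^{-1/2}$. If $\gamma_2>\gamma_3$, the resolved pattern is asymptotically always a chain. If $\gamma_3>\gamma_2$, it is a chain for $N\eta^{2\gamma_3/\gamma_2}\gg1$ and a triangle for $N\eta^{2\gamma_3/\gamma_2}\ll1$.

*A triangle followed by a chain.* Let $\gamma_2>\gamma_3$ and $N\eta^3\to0$. The cubic in Eq. (7) has

$$|\Lambda|=e^{-(3\gamma_2-2\gamma_3)(t-t_\times)},\qquad t_\times=\frac{\ln(27|Q|^2/4|P|^3)}{3\gamma_2-2\gamma_3}.$$

Both $t_\times$ and $t_s-t_\times$ tend to infinity in probability. The vortices form a triangle for $1\ll t$ well before $t_\times$, and a chain from well after $t_\times$ until $t_s$. This is the order of patterns seen in Ref. [8], and it requires a parity-breaking seed.

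*Noise and the splitting time.* The angular average of $\ln|b+se^{i\theta}|$ is $\ln\max(|b|,s)$. Averaging the leading term of Eq. (8) over $Z_2$ therefore gives

$$\frac1{\gamma_2}\Big[\ln\frac{d^2}{\eta|P_0|}-\frac12E_1\Big(\frac{N\eta^2|P_0|^2}{\sigma_2^2}\Big)\Big],\qquad E_1(x)=\int_x^\infty\frac{e^{-s}}s\,ds .$$

At weak coupling the argument of $E_1$ tends to $3N\eta^2/128$. Noise thus advances the first resolved splitting on average. The delay reported in Ref. [8] concerns a different quantity, the onset of a persistent three-core pattern.

*Breathing.* All our arguments also apply in two dimensions, where the scaling symmetry of Ref. [16] is available. Set

$$\Psi=b^{-1}e^{i\dot br^2/2b}\,\tilde\Psi(w/b,\tau),\qquad \ddot b+b=b^{-3},\qquad \dot\tau=b^{-2}.$$

Then $\tilde\Psi$ obeys Eq. (1) with $\eta$ replaced by the smooth periodic function $\eta b^4$. Appendix A still applies, since it needs only an exponential bound on the anisotropic linear propagator. Theorem 3 therefore holds in the comoving variables, with $1/\omega_2$ in Eq. (6) replaced by $-i\int_0^\infty b^4e^{i\omega_2\tau}d\tau$. Self-similar breathing of any amplitude leaves the growth rates and the threshold exponent unchanged.

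## IV. Conclusion and outlook

The daughter vortices of a TQV lie near the roots of a cubic whose coefficients can be computed. This gives a diagonal birth law at every coupling, a probability law in $N\eta^3$, and a sharp criterion for the resolved pattern together with its time and direction.

The results have definite limits. Theorems 1 and 2 assume a smooth core that vanishes as $r^S$. Theorem 3 concerns small ellipticity and a small fixed resolution, and it starts from a stationary vortex or, in two dimensions, a self-similarly breathing one. We have proved its hypotheses only at weak coupling; at stronger coupling they must be checked on the Bogoliubov spectrum. We therefore do not predict the orientation in the particular run of Ref. [8] at $\eta=0.1$. A dominant $l=4$ mode, and long times for a general breathing ring, remain open.

## Appendix A: Proof of Proposition 2

**Linear bounds.** Put $u=e^{i\mu t}\Psi-\Phi$. Then

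$$\partial_tu=\mathcal Lu-i\eta W(\Phi+u)+\mathcal N_2(u,u)+\mathcal N_3(u,u,u),$$

where $\mathcal L=-i\mathcal A$ and $\mathcal Au=(H_0-\mu+2g|\Phi|^2)u+g\Phi^2\bar u$. The maps $\mathcal N_2,\mathcal N_3$ are real-multilinear and bounded on $X_k$ for $k\geq2$. They commute with $\mathcal R_\theta$, as does $\mathcal L$.

For the real inner product, $\mathcal A$ is self-adjoint and bounded below, with compact resolvent and Schwartz eigenfunctions. Adding a multiple $K$ of a finite-rank spectral projection makes it strictly positive. The group generated by $-i(\mathcal A+K)$ conserves $\langle u,(\mathcal A+K)u\rangle$, which is equivalent to $\|u\|_1^2$.

A compact perturbation of the generator does not change the essential growth bound, so $e^{t\mathcal L}$ has essential growth bound at most zero on $X_1$. By the spectral decomposition theorem ([17], Secs. IV.2 and V.3; compare [18]) and (H), $e^{t\mathcal L}$ equals its restriction to the two growing modes plus an operator of norm $O(e^{\gamma't})$. The same holds on $X_{2j+1}$, whose norm is equivalent to the graph norm of $\mathcal L^j$. For odd $k$ we obtain, on $X_k$,

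$$\|e^{t\mathcal L}\Pi_3\|\le Ce^{\gamma_2t},\quad \|e^{t\mathcal L}\Pi_2\|\le Ce^{\gamma_3t},\quad \|e^{t\mathcal L}(1-\Pi_2)(1-\Pi_3)\|\le Ce^{\gamma't}. \tag{A1}$$

These three bounds control every component, because $1=\Pi_3+\Pi_2(1-\Pi_3)+(1-\Pi_2)(1-\Pi_3)$.

**Approximate solution.** Following Ref. [12], define $\partial_tu_j=\mathcal Lu_j+S_j$, with $u_1(0)=\xi$ and $u_j(0)=0$ for $j\ge2$. The sources are $S_1=-i\eta W\Phi$ and

$$S_j=-i\eta Wu_{j-1}+\sum_{j_1+j_2=j}\mathcal N_2(u_{j_1},u_{j_2})+\sum_{j_1+j_2+j_3=j}\mathcal N_3(u_{j_1},u_{j_2},u_{j_3}).$$

We claim that, for every odd $k\ge3$,

$$\|u_j\|_k\le C_{jk}\delta^j,\qquad \|\Pi_3u_j\|_k\le C_{jk}A\delta^{j-1},\qquad \|\Pi_2u_j\|_k\le C_{jk}B\delta^{j-1}. \tag{A2}$$

For $j=1$ this follows from Eq. (A1) and $\Pi_2W\Phi=0$.

For the induction, note that the multilinear maps send rotation-invariant arguments to rotation-invariant values. Telescoping therefore bounds $\Pi_n$ of a product by a sum of products, each containing one factor $\Pi_nu_{j'}$. Also, $W$ commutes with $\Pi_2$, and $\eta\le A\le\delta$. Hence $S_j$ obeys the three bounds in Eq. (A2). The term containing $W$ uses the induction hypothesis in $X_{k+2}$.

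Let $\gamma_*=\min(\gamma_2,\gamma_3)>\gamma'$. Then $\delta(s)\le\delta(t)e^{-\gamma_*(t-s)}$ for $s\le t$. For $j\ge2$,

$$\int_0^te^{\gamma_2(t-s)}A(s)\delta(s)^{j-1}ds=A(t)\int_0^t\delta(s)^{j-1}ds\le CA(t)\delta(t)^{j-1}.$$

The same holds with $\gamma_3$ and $B$. Also $\int_0^te^{\gamma'(t-s)}\delta(s)^jds\le C\delta(t)^j$. Duhamel's formula now proves Eq. (A2).

**Remainder.** For $\delta\le1$, the residual $E$ of $u^{\rm a}=\sum_{j\le n}u_j$ satisfies Eq. (A2) with $j=n+1$. Put $v=u-u^{\rm a}$. As long as $\|u^{\rm a}\|_7\le1$ and $\|v\|_7\le1$, Eq. (3) holds with a rate $\Gamma$ independent of $n$. Choose $n$ with $n\gamma_*>\Gamma$. Then $\|v\|_7\le C\delta^{n+1}$. For small $\delta_0$, continuity in time shows that the assumed bounds hold throughout $\delta\le\delta_0$.

Next project the equation for $v$. For $m=2,3$, the projected difference of the cubic terms is bounded in $X_5$ by

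$$C\big(\|\Pi_mv\|_5+\|\Pi_mu^{\rm a}\|_5\|v\|_5\big),$$

with $C$ independent of $n$. We take the rate $\Gamma$ above large enough to cover this constant as well.

For $m=2$, propagate with $H_0+\eta W$, which commutes with $\Pi_2$. All sources are then $O(B\delta^n)$. For $m=3$, propagate with $H_0$ and treat $\eta Wv$ as a further source, of size $C\eta\|v\|_7\le CA\delta^n$. Gronwall's inequality gives $\|\Pi_2v\|_5\le CB\delta^n$ and $\|\Pi_3v\|_5\le CA\delta^n$. Together with Eq. (A2),

$$\|u\|_7\le C\delta,\qquad \|\Pi_3(u-u_1)\|_5\le CA\delta,\qquad \|\Pi_2(u-u_1)\|_5\le CB\delta . \tag{A3}$$

This proves the norm bounds of the proposition.

**The core.** The value of $u$ on the axis belongs to the harmonic $0$, so it equals the value of $\Pi_2u$. The linear Taylor terms belong to the harmonics $\pm1$, so they equal those of $\Pi_3u$.

By the spectral decomposition, $\Pi_2u_1$ is the growing $l=3$ mode plus $O(Be^{-\nu t})$. Likewise, $\Pi_3u_1$ is the growing $l=2$ mode plus $O(Ae^{-\nu t})$. Equations (6) and (A3) give

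$$\frac{e^{i\mu t}\Psi}{a}=w^3+\hat pw+\hat q+O\big((B+A|w|)(\delta+e^{-\nu t})+\delta|w|^2+|w|^5\big),$$

with the corresponding bound on the gradient. We have $A\le\rho^2$, $B\le\rho^3$ and $\delta\le2\rho^2$. Substituting $w=\rho\zeta$ yields Eq. (7). For $R\rho\le|w|\le r_0$, with $R$ large and $r_0$ small, the term $w^3$ dominates all the others, so there are no zeros there. ∎

## Appendix B: Proof of Theorem 4

Let $\varphi_m=r^me^{-r^2/2}\chi(z)/\sqrt{\pi m!}$, where $\chi$ is the axial ground state. The lowest eigenvalue of $H_0|_3$ is simple. The implicit function theorem therefore gives $f=\varphi_3+O(g)$, with $\Phi$ converging in every $X_k$, and

$$\mu=4+\frac\lambda2+\frac5{16}\tilde g+O(g^2).$$

**Location of nonreal eigenvalues.** If $\omega$ is not real, then $\|U\|=\|V\|$. Pair the two rows of the eigenvalue equation with $U$ and $V$, and use $L_m\ge|m|-3-Cg$. Uniformly in $l$, this gives

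$$l-Cg\le\mathrm{Re}\,\omega\le3-|3-l|+Cg,\qquad |\mathrm{Im}\,\omega|\le Cg .$$

For small $g$ this excludes every $l\ge4$. For $l\le3$ it forces $\omega=l+O(g)$.

At $g=0$ and $l\le3$, the number $l$ is an isolated double eigenvalue of the self-adjoint operator $\mathcal B_l$. Its eigenvectors are $(\varphi_{3+l},0)$ and $(0,\varphi_{3-l})$. For small $g$ there are thus exactly two eigenvalues near $l$.

For $l=0$, one of them is zero, with eigenvector $(f,-f)$. The other is also zero, by the symmetry $\omega\to-\omega$.

**The sectors $l=1,2,3$.** Gaussian integration gives the first-order matrix (compare [11])

$$\tilde g\begin{pmatrix}D_{3+l}&b_l\\-b_l&-D_{3-l}\end{pmatrix},\qquad D_m=\frac{1}{2^{m+2}}\binom{m+3}{3}-\frac5{16},\qquad b_l^2=\frac{225}{64\,(3+l)!\,(3-l)!},$$

with $b_l>0$. Its entries and eigenvalues, in units of $\tilde g$, are as follows.

| $l$ | $D_{3+l}$ | $D_{3-l}$ | $b_l^2$ | Eigenvalues |
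|---|---|---|---|---|
| 1 | $15/64$ | $5/16$ | $75/1024$ | $0,\ -5/64$ |
| 2 | $1/8$ | $3/16$ | $15/512$ | $(-1\pm i\sqrt5)/32$ |
| 3 | $1/64$ | $-1/16$ | $5/1024$ | $(5\pm i\sqrt{71})/128$ |

In each row the eigenvalues are distinct. The exact eigenvalues are therefore simple, and these values give their shifts up to $O(g^2)$. The spectrum is symmetric under conjugation, so the $l=1$ pair stays real. Hence (H) holds for any $0<\gamma'<\gamma_3$.

**Amplitudes.** The growing eigenvectors converge to $(\varphi_{3+l},-e^{-i\vartheta_l}\varphi_{3-l})$, where

$$e^{-i\vartheta_2}=\frac{5-i\sqrt5}{\sqrt{30}},\qquad \sin^2\vartheta_2=\frac16,\qquad \sin^2\vartheta_3=\frac{71}{80}.$$

The eigenvalue equation upgrades this convergence to every $X_k$. Consequently,

$$\frac{v_l}a\to-\sqrt6\,e^{-i\vartheta_l},\qquad \int(U_l^2-V_l^2)\to2i\sin\vartheta_l\,e^{-i\vartheta_l},$$

$$\int r^2f\,(U_2+V_2)\to\sqrt{20}-\sqrt6\,e^{-i\vartheta_2}=\sqrt5+i .$$

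With $\omega_2\to2$, Eq. (6) gives $P_0\to-\frac3{16}(1+i\sqrt5)$.

Each $c_l$ contains, in the limit, two noise coefficients of variance $1/(2N)$. Thus $N\langle|c_l|^2\rangle\to1/(4\sin^2\vartheta_l)$ and $\sigma_l^2\to3/(2\sin^2\vartheta_l)$. This equals $9$ for $l=2$ and $120/71$ for $l=3$. ∎
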